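\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boK}{{\mathcal K}}
\newcommand{\boF}{{\mathcal F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Opening nodes at a degenerate tangency]{Opening nodes at a degenerate tangency:\\
embedded CMC-1 surfaces of arbitrary genus with prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
This paper is about embedded surfaces of constant mean curvature one (CMC-1) and finite
topology in hyperbolic space $\H^3$. Pacard and Pimentel \cite{PP} asked two questions about them.
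For which $g$ and $n$ is there such a surface of genus $g$ with $n$ ends?
Which genera occur if the limit points of the ends on the ideal boundary are prescribed?

\medskip
By gluing small catenoids between tangent horospheres, they obtained every genus $g\leq 2n-5$
for $n\geq 3$, and genus $0$ and $1$ for arbitrary limit points.
Traizet \cite{T} proved, using Bryant's representation, that a connected packing of $n$ horospheres with
$m$ tangency points yields embedded surfaces of genus $m-n+1$ with $n$ ends.
His best packings give a genus asymptotic to $3n$. He also showed that $m\leq 5n-16$ for $n\geq 5$, so
horosphere packings can never give a genus above $4n-15$. With three ends they give genus at most one.

\medskip
We show that the number and position of the ends put no restriction on the genus once $n\geq 3$.

\begin{theorem}\label{main}
Let $g\geq 0$ and $n\geq 3$, and let $c_1,\dots,c_n$ be any distinct points on the ideal boundary of $\H^3$.
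There exists a connected, complete, properly embedded CMC-1 surface of genus $g$ with exactly $n$ ends,
whose limit points are $c_1,\dots,c_n$. It has finite total curvature and its ends are of catenoid cousin type.
\end{theorem}

Together with known results for one and two ends, this gives the full list of finite topological types.

\begin{corollary}\label{cor}
A connected, properly embedded CMC-1 surface of genus $g$ with $n\geq 1$ ends exists in $\H^3$ if and only if
$g=0$ or $n\geq 3$.
\end{corollary}
\noindent Proof: By Collin, Hauswirth and Rosenberg \cite{CHR}, each end of a properly embedded CMC-1 surface
of finite topology has a single limit point. A surface with at most two limit points is a
surface of revolution \cite{dCL,LR}, so it has genus zero. The horosphere and the embedded catenoid cousins
realize $g=0$ with $n=1,2$. Theorem \ref{main} gives the other cases.\cqfd

Here is the heuristic behind the construction. Small necks between the same two sheets attract each other.
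The gap between two horospheres is convex and cannot hold them apart, so a tangency point of a packing
carries one neck only. There is, however, one embedded catenoid cousin which has contact of fourth order
with a horosphere at a point of its waist. For nearby catenoid cousins the gap has the form
$$\mbox{const}-2a\,x^2+2y^2+b\,x^4+\cdots,\qquad b>0,\quad 0<a\ll 1.$$
Near the saddle point, the term $-2ax^2$ pushes the necks apart, and any number of necks of size $\tau$ are in
equilibrium at the rescaled zeros of a Hermite polynomial. The price is that the gap has two wells, of
depth about $a^2$, where the sheets might cross. But the necks separate the sheets by about $\tau\log(1/\tau)$.
So there is room to take
$$\tau\ll a^2\ll\tau\log(1/\tau).$$
The first inequality keeps the necks near the saddle and the second keeps the surface embedded.
With $g+1$ necks we get genus $g$ and three ends. Each further end is a horosphere attached by one neck.

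\medskip
Section \ref{sec-background} recalls the spinor form of Bryant's representation.
Section \ref{sec-config} describes the surfaces to be glued, and Section \ref{sec-data} constructs the
meromorphic data. We solve the monodromy problem in Section \ref{sec-monodromy} and prove embeddedness in
Section \ref{sec-embedded}. The appendix contains a uniform estimate for the ends.

\subsection{Related works}
The plan of opening nodes and then solving a monodromy problem is that of \cite{T}, and the idea of deflating
the horospheres to make room for the necks comes from \cite{PP}. We use a degree argument in place of the implicit function
theorem, so unlike \cite{T} we do not claim that our surfaces form a smooth family.
The spinor representation is due to Bobenko, Pavlyukevich and Springborn \cite{BPS}.
We construct the spinor by a contraction argument, as Traizet does for 1-forms in \cite{T-crelle}.
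Balancing conditions for interacting necks appear in \cite{T-nosym}, and Hermite polynomials solve a balancing
problem for helicoids in the work of Traizet and Weber \cite{TW}.

\medskip
Immersed CMC-1 surfaces of positive genus were constructed by Rossman, Umehara and Yamada \cite{RUY}.
In euclidean space, Kleene \cite{K} obtains embedded constant mean curvature surfaces of any genus with at least
four ends. He resolves many separate tangency points between chains of spheres, whereas all our handles come
from a single point.

\section{Background material}\label{sec-background}
\subsection{Bryant representation}
We view $\H^3$ as the set of positive hermitian $2\times 2$ matrices $f$ of determinant $1$, on which
$H\in SL(2,\C)$ acts by $f\mapsto HfH^*$. The coordinates of the half-space model are
$$X=f_{12}/f_{22}\in\C,\qquad h=1/f_{22}>0.$$
A \emph{spinor} is a holomorphic $\C^2$-valued function $s=(s_1,s_2)$ of a local coordinate $z$, seen as a column,
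such that $s\sqrt{dz}$ does not depend on the coordinate. In particular, a spinor is holomorphic at
$z=\infty$ when $s=O(1/z)$. It defines the 1-form
$$A=\begin{pmatrix}-s_1s_2&s_1^2\\-s_2^2&s_1s_2\end{pmatrix}dz.$$
If $s$ has no zeros and $F\in SL(2,\C)$ solves $dF=AF$, then $f=FF^*$ is a conformal, possibly multivalued, CMC-1 immersion
\cite{B,BPS}. The normal ray in the direction of the mean curvature vector ends at the point $G=s_1/s_2$.
The isometry $H$ replaces $s$ by $Hs$.

The map $f$ solves $df=Af+fA^*$, so it is determined by $s$ and its value at one point. Continuation along a
loop acts on that value by a matrix of $SL(2,\C)$, the monodromy of the loop. In the half-space model the equation
for $f$ reads
\begin{equation}\label{system}
dX=\phi^2dz-\overline{\psi^2dz},\qquad dh=-2\Re(\phi\psi\,dz),
\end{equation}
where
$$\phi=s_1-Xs_2,\qquad\psi=hs_2.$$
For example, $s=(1,0)$ gives the horospheres $X=z$, $h=\mbox{const}$.

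\subsection{Local normal form}
The function
$$\Theta=|\det(s,s')|\,/\,\|F^{-1}s\|^4$$
is unchanged by isometries and changes of coordinate. It vanishes on horospheres.
Suppose that $f(0)=(0,1)$ and that the mean curvature vector points down there. Then $s_1(0)=0$, and we may scale $z$
so that $s(0)=(0,1)$. With $\theta=-s_1'(0)$, equation \eqref{system} gives
\begin{equation}\label{normal}
X=-\bar z+O(|z|^2),\qquad \phi=\bar z-\theta z+O(|z|^2),\qquad|\theta|=\Theta(0).
\end{equation}

\subsection{Simple poles}
Suppose that $s=v+v'/z+O(z^{-2})$ near $z=\infty$, with $v\neq 0$, and put $\kappa=\det(v,v')$.
Then $dF=AF$ is gauge equivalent to a fuchsian system, and the monodromy around $\infty$ has eigenvalues
\begin{equation}\label{eigen}
-\exp(\pm\ii\pi\sqrt{1+4\kappa}),
\end{equation}
see \cite[Section 4]{BPS}.

\section{The configuration}\label{sec-config}
\subsection{Catenoid cousins}
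For $0<\mu<1$ let
$$F(t)=e^{-tK}e^{\mu tE},\qquad K=\begin{pmatrix}0&\mu\\\mu^{-1}&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\theta=\frac{\mu^2}{1-\mu^2}.$$
Since $dF\,F^{-1}=e^{-tK}(\mu E-K)e^{tK}dt$, this solves $dF=AF$ for the spinor
\begin{equation}\label{spinor-cat}
s=\sqrt{\mu/\theta}\;(-\mu\sinh t,\ \cosh t).
\end{equation}
The map $f=FF^*$ is defined on $\C/\ii\pi\Z$, and imaginary translations of $t$ act as rotations about the geodesic
joining $\mu$ and $-\mu$. In the coordinate $\zeta=e^{2t}$ we have
\begin{equation}\label{zeta}
s=v+v'/\zeta,\qquad\det(v,v')=(\mu^2-1)/4.
\end{equation}
This surface $C_\mu$ is Bryant's catenoid cousin. It is properly embedded because $\mu<1$
(\cite[Example 2]{B}, \cite[Section 4]{BPS}). Its mean curvature vector points into the closed region that it bounds
and that contains the axis. Its \emph{waist} is the circle $\Re t=0$, which lies in the plane of symmetry
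$\Re X=0$. We have $f(0)=(0,1)$.

\begin{lemma}\label{lem-cat}
Write $\theta=1+2a$, with $a\geq 0$ small, so that $a=0$ corresponds to $\mu^2=\frac12$.
\begin{enumerate}
\item $\Theta=\theta/\cosh^2(2\mu\Re t)$. So if $a=0$, then $\Theta<1$ off the waist.
\item In the coordinate $z=(\mu/\theta)\tanh t$ we have $s(0)=(0,1)$ and
$$X=-\bar z+O(|z|^3),\qquad\phi=\bar z-\theta z+O(|z|^3).$$
\item $h\leq 1+O(a^2)$ on all of $C_\mu$.
\end{enumerate}
\end{lemma}
\noindent Proof: From \eqref{spinor-cat}, $\det(s,s')=\mu^2/\theta$ and
$\|F^{-1}s\|^2=(\mu/\theta)\cosh(2\mu\Re t)$, which gives (1).
In the coordinate $z$ the spinor is $(-\theta z,1)/(1-\theta^2z^2/\mu^2)$. Moreover $X$ is odd, because
$F(-t)=DF(t)D$ with $D={\rm diag}(1,-1)$. So (2) follows from \eqref{normal}.

For (3), write $2t=x+\ii y$. From $1/h=|F_{21}|^2+|F_{22}|^2$ we obtain
\begin{align*}
\frac{2\mu^2}{h}&=e^{\mu x}|\mu\cosh t-\sinh t|^2+e^{-\mu x}|\mu\cosh t+\sinh t|^2\\
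&=\tfrac{(1-\mu)^2}{2}\cosh((1+\mu)x)+\tfrac{(1+\mu)^2}{2}\cosh((1-\mu)x)-(1-\mu^2)\cosh(\mu x)\cos y.
\end{align*}
This is smallest when $y=0$. It then equals $2\mu^2+(1-\mu^2)\sum_{k\geq1}b_kx^{2k}/(2k)!$, where
$$b_k=(1-\mu^2)\,\frac{(1+\mu)^{2k-2}+(1-\mu)^{2k-2}}{2}-\mu^{2k}.$$
Now $b_1=1-2\mu^2=O(a)$, and $b_k\geq 1-\mu^2-\mu^4\geq\frac15$ for $k\geq 2$. Hence
$1/h\geq 1-O(a)x^2+cx^4\geq 1-O(a^2)$, for some constant $c>0$.\cqfd

\subsection{Scales}
Fix $g$, $n$ and $c_1,\dots,c_n$. For small $\tau>0$ put
$$\Lambda=\log\frac1\tau,\qquad a=\tau^{1/2}\Lambda^{1/4},\qquad\ell=\tau^{1/4}\Lambda^{-1/8},\qquad
\eta=\tau^{3/4}\Lambda^{1/8}.$$
The necks will have size about $\tau$, and $\ell$ is the spacing in the cluster. We will use repeatedly that
\begin{equation}\label{scales}
\eta=\frac\tau\ell=a\ell,\qquad\ell^3+\tau\Lambda=o(\eta),\qquad a^2=\tau\Lambda^{1/2},\qquad
\log\ell=-\frac\Lambda4+o(\Lambda).
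\end{equation}
The symbols $O$, $o$ and $\asymp$ refer to $\tau\to0$ and are uniform in all other variables.

\subsection{The pieces}
Define $\mu$ by $\theta=1+2a$. Let $C$ be the image of $C_\mu$ under the direct isometry that sends
$(-\mu,\mu,\infty)$ to $(c_1,c_2,c_3)$, and let $B_2$ be the mean convex region bounded by $C$.
The plane $\Pi$ of the waist of $C$ does not depend on $\tau$.
For $i=3,\dots,n$ in turn, let $B_i$ be the largest closed horoball centered at $c_i$ whose interior is disjoint from
$B_2\cup\dots\cup B_{i-1}$. It touches one of these bodies. Choose one that it touches and call it the \emph{parent} of $B_i$.

The earlier bodies stay away from $c_i$ in the closed ball, so each $B_i$ lies between two fixed horoballs.
From now on, $\tau$ tends to $0$ along a sequence for which the parents do not change and the bodies converge.
Let $S_i\subset B_i$ be the horosphere at distance $\tau\Lambda$ from $\partial B_i$. We call
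$C,S_3,\dots,S_n$ the \emph{pieces}. By construction,
\begin{equation}\label{distance}
\mbox{two distinct pieces are at distance at least $\tau\Lambda$.}
\end{equation}
Each piece is parametrized by a sphere with one or two punctures, with spinor $s^0$ and immersion $f^0$.
A superscript $0$ always refers to these parametrizations.

\subsection{The junctions}
For each $i\geq 3$, \emph{junction} $i$ joins the \emph{upper} piece $S_i$ to the \emph{lower} piece, which is the
piece in the parent of $B_i$. Put $\gamma_i=1$ if the lower piece is $C$, and $\gamma_i=2$ otherwise.

The junction is \emph{degenerate} if the lower piece is $C$ and $c_i$ is on the boundary of $\Pi$. Junction $3$ is degenerate.
For a degenerate junction, let $o_i$ be the point of the waist whose outward normal ray ends at $c_i$.
Otherwise, let $o_i$ be a point of the lower piece closest to $S_i$. Its outward normal ray also ends at $c_i$.

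When working at junction $i$, we always apply an isometry such that $o_i=(0,1)$ and $c_i=\infty$.
On the lower piece we use a M\"obius coordinate $z$ centered at $o_i$ with $s^0(0)=(0,1)$.
In the degenerate case, we take the position and the coordinate of Lemma \ref{lem-cat}.
On the upper piece we use the coordinate $w=X^0$, so that $s^0=(1,0)$ and $f^0=(w,h_i)$ with $h_i$ constant.
In all cases, using Lemma \ref{lem-cat}(3) for degenerate junctions,
\begin{equation}\label{heights}
h_i=1+\gamma_i\tau\Lambda+O(a^2),\qquad h^0\leq1+O(a^2)\mbox{ on the lower piece.}
\end{equation}

Passing to a subsequence, we assume that all these points, isometries and coordinates converge.
At a nondegenerate junction, the coefficient $\theta$ in \eqref{normal} has a limit $\theta_i$ with $|\theta_i|<1$.
Indeed, either the lower piece is a horosphere, or the limit of $o_i$ is off the waist and Lemma \ref{lem-cat}(1) applies.

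The limit bodies are smooth and have disjoint interiors, so no point lies on three of them. In particular, the limits
of the points $o_i$ are distinct. We call $z=0$ and $w=0$ the \emph{junction points}. We fix a small $r>0$ such that the disks
$U_i^-=\{|z|<r\}$ and $U_i^+=\{|w|<r\}$ are disjoint and away from the punctures, and $X^0$ is uniformly
bi-Lipschitz on each of them.

\section{The meromorphic data}\label{sec-data}
\subsection{Parameters}
We put $N_3=g+1$ necks at junction $3$, and $N_i=1$ neck at each other junction. Necks are indexed by $j$ and $k$, and
$k\sim j$ means that $k$ is a neck other than $j$ at the same junction. A neck $j$ at junction $i$ has three complex
parameters $e_j,x_j,y_j$. We set
$$\eps_j=\tau e_j,\qquad
p_j=\begin{cases}\ell\Re x_j+\ii\eta\Im x_j&\mbox{if $i$ is degenerate,}\\\eta x_j&\mbox{otherwise,}\end{cases}
\qquad q_j=X^0(p_j)+\tau\Lambda y_j.$$
The \emph{central values} are $y_j=0$, $e_j=e^*_i:=\gamma_i/(N_i+3)$ and $x_j=\sqrt{e_i^*}\,\xi_j$, where the $\xi_j$
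are the zeros of the Hermite polynomial $H_{N_i}$. These zeros are real and simple, and the equation
$H_N''-2xH_N'+2NH_N=0$ gives Stieltjes' relation
\begin{equation}\label{hermite}
\xi_j=\sum_{k\sim j}\frac1{\xi_j-\xi_k}.
\end{equation}
The parameters range over a small closed ball $\boK$ around the central values, on which $\Re e_j>0$ and
$\Re x_j\neq\Re x_k$ for $k\sim j$. By Lemma \ref{lem-cat}(2),
\begin{equation}\label{spacing}
p_j-p_k=\ell\,(\Re(x_j-x_k)+o(1)),\quad q_j-q_k=-\ell\,(\Re(x_j-x_k)+o(1))\qquad(k\sim j).
\end{equation}
Define an invertible real-linear map $L_i$ of $\C$ by $L_ix=-2x$ if junction $i$ is degenerate, and
$L_ix=\bar x-\theta_ix$ otherwise.

\begin{lemma}\label{lem-model}
On the lower piece, $\phi^0(p_j)=\eta(L_ix_j+o(1))$, and $h^0(z)=1+O(\tau)$ for $|z-p_j|\leq\sqrt\tau$.
\end{lemma}
\noindent Proof: In the degenerate case $\phi^0=-2a\Re z-(2+2a)\ii\Im z+O(|z|^3)$. The first statement follows from this
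and \eqref{scales}, or from \eqref{normal} in the nondegenerate case. The same formulas show that $\phi^0=O(\eta)$ on the segment
$[0,p_j]$, which has length $O(\ell)$, and that $\phi^0=O(\sqrt\tau)$ for $|z-p_j|\leq\sqrt\tau$.
Now integrate $dh^0=-2\Re(\phi^0\psi^0dz)$.\cqfd

\subsection{The Riemann surface $\Sigma$}
For each neck $j$, remove the disk $\Delta_j^-=\{|z-p_j|<|\eps_j|\}$ from the lower piece and the disk
$\Delta_j^+=\{|w-q_j|<|\eps_j|\}$ from the upper piece. Identify their boundaries by
\begin{equation}\label{plumbing}
(z-p_j)(w-q_j)=-\eps_j^2.
\end{equation}
There are $n-1$ pieces and $g+n-2$ necks, and the junctions form a tree. So the resulting Riemann surface $\Sigma$ is
connected, with genus $g$ and $n$ punctures. From now on, the disks $\Delta_j^\pm$ are understood to be removed from $U_i^\pm$.
We write $\rho$ for the distance to the nearest $p_j$ in $U_i^-$, and to the nearest $q_j$ in $U_i^+$.

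Since $dw/dz=\eps_j^2/(z-p_j)^2$, spinors $s^-$ and $s^+$ on the two sides of neck $j$ fit together if
\begin{equation}\label{matching}
s^-(z)=\frac{\eps_j}{z-p_j}\,s^+(w)\qquad\mbox{on $\partial\Delta_j^-$.}
\end{equation}

\subsection{The spinor}
Put
$$I_j=\sum_{k\sim j}\frac{e_k}{\Re(x_j-x_k)}.$$

\begin{proposition}\label{prop-spinor}
For $\tau$ small, there is a spinor $s$ without zeros on $\Sigma$, depending continuously on the parameters in $\boK$,
with the following properties.
\begin{enumerate}
\item At each puncture, $s$ has a simple pole and $G$ takes the corresponding value $c_i$. At the puncture $\zeta=\infty$ of $C$
we have $\kappa=(\mu^2-1)/4$. On compact sets avoiding the punctures and the junction points, $s=s^0+O(\tau)$.
\item With sums over the necks of junction $i$,
\begin{align*}
s&=s^0+\sum_j\frac{\eps_j}{z-p_j}\,(1,0)+O(\tau+\tau\ell/\rho)&&\mbox{in $U_i^-$,}\\
s&=s^0-\sum_j\frac{\eps_j}{w-q_j}\,(0,1)+O(\tau+\tau\ell/\rho)&&\mbox{in $U_i^+$.}
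\end{align*}
\item On $\partial\Delta_j^-$ we have $s=\alpha_j+\dfrac{\eps_j}{z-p_j}\beta_j+O(\tau)$, with constant vectors
$$\alpha_j=s^0(p_j)+(\eta I_j,0)+o(\eta),\qquad\beta_j=(1,\eta I_j)+o(\eta).$$
\end{enumerate}
\end{proposition}
\noindent Proof: The unknowns are $\C^2$-valued functions $R_j^\pm$, holomorphic in $\Delta_j^\pm$ and continuous on the
closure, with the sup norm. Define
$$P_j^-(z)=\frac{\eps_j}{z-p_j}\,R_j^+\Big(q_j-\frac{\eps_j^2}{z-p_j}\Big),\qquad
P_j^+(w)=\frac{-\eps_j}{w-q_j}\,R_j^-\Big(p_j-\frac{\eps_j^2}{w-q_j}\Big).$$
Each $P_j^\pm$ is a holomorphic spinor on the complement of $\Delta_j^\pm$ in its sphere, punctures included.
On each piece, let $s$ be the sum of $s^0$ and of the spinors $P_j^\pm$ that live on this piece. On $C$ we also add
$\sigma v'/\zeta$, in the notation of \eqref{zeta}, where $\sigma\in\C$ will be chosen below. We require that
\begin{equation}\label{linear}
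R_j^\pm=s-P_j^\pm\qquad\mbox{in $\Delta_j^\pm$,}
\end{equation}
where the right side means the sum of all the other terms of $s$. On $\partial\Delta_j^-$ we have
$\frac{\eps_j}{z-p_j}P_j^+=R_j^-$ and $\frac{\eps_j}{z-p_j}R_j^+=P_j^-$. So \eqref{linear} implies \eqref{matching}.

Distinct disks on one sphere are at distance at least a constant times $\ell$. Hence \eqref{linear} has the form
$R=R^0+TR$, with $T$ linear and $\|T\|=O(\tau/\ell)$. It has a unique solution, which is affine in $\sigma$ and has norm
$O(1+|\sigma|)$. After rescaling the disks to unit size, the solution is continuous in the parameters.

At $\zeta=\infty$ the leading coefficient of $s$ is still $v$. Therefore
$\kappa=(1+\sigma)\det(v,v')+b+b'\sigma$, where $b$ and $b'$ are $O(\tau)$ and do not depend on $\sigma$.
We choose the unique $\sigma=O(\tau)$ for which $\kappa=\det(v,v')$. Point (1) follows.

Let $\alpha_j=R_j^-(p_j)$ and $\beta_j=R_j^+(q_j)$. By \eqref{linear} and Cauchy's estimate, the derivative of $R_j^\pm$ is
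$O(1+\tau/\ell^2)=O(1)$. Hence
$$P_j^-=\frac{\eps_j}{z-p_j}(\beta_j+O(\tau)),\qquad P_j^+=\frac{-\eps_j}{w-q_j}(\alpha_j+O(\tau)),$$
and $s$ has the form stated in (3) on $\partial\Delta_j^-$. Evaluating \eqref{linear} at the centers gives
$$\alpha_j=s^0(p_j)+\sum_{k\sim j}\frac{\eps_k\beta_k}{p_j-p_k}+O(\tau),\qquad
\beta_j=(1,0)-\sum_{k\sim j}\frac{\eps_k\alpha_k}{q_j-q_k}+O(\tau).$$
In particular $\alpha_j=(0,1)+O(\ell)$ and $\beta_j=(1,0)+O(\ell)$, which proves (2). Substituting these back and using
\eqref{spacing} proves (3).

It remains to exclude zeros. Where $\rho/\tau$ is large, and outside the sets $U_i^\pm$, the difference $s-s^0$ is small compared
with $s^0$, which has no zeros. Where $\rho=O(\tau)$, point (2) gives $s_2=1+o(1)$ in $U_i^-$ and $s_1=1+o(1)$ in $U_i^+$.\cqfd

\section{The monodromy problem}\label{sec-monodromy}
\subsection{Formulation of the problem}
On each piece, choose a base point away from the punctures and the sets $U_i^\pm$.
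Mark the points $z_j=p_j+\ii\eps_j$ and $w_j=q_j+\ii\eps_j$, which are identified by \eqref{plumbing}.
Join the base point to the marked points of its piece by an embedded tree, as follows. A fixed arc, avoiding the punctures and
the junction points, leads to the point $\ii r/2$ of $U_i^\pm$. From there, each marked point is reached by a horizontal
segment followed by a vertical one. These segments avoid the disks, by \eqref{spacing} and because $\Re e_j>0$.

We now prescribe $f$ at the base points. On a horosphere we take the value of $f^0$. On $C$, fix a loop around
$\zeta=\infty$ that avoids the junction points. By \eqref{eigen} and Proposition \ref{prop-spinor}(1), its monodromy is elliptic,
with eigenvalues $-e^{\pm\ii\pi\mu}$. It is $O(\tau)$-close to the monodromy for $s^0$, which has the same eigenvalues and
whose axis contains the value of $f^0$ at the base point. We project that value orthogonally onto the new axis, and take the
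result as the value of $f$. It is fixed by the monodromy of the loop, is continuous in the parameters, and is $O(\tau)$-close to $f^0$.

Continuing $f$ along the trees gives values $f_j^-$ at $z_j$ and $f_j^+$ at $w_j$. Let $\widetilde f_j$ be the result of
continuing $f_j^-$ once around $\partial\Delta_j^-$, counterclockwise. We want to solve
\begin{equation}\label{problem}
f_j^+=f_j^-\quad\mbox{and}\quad\widetilde f_j=f_j^-\qquad\mbox{for all $j$.}
\end{equation}
If \eqref{problem} holds, then on each piece the loops around the removed disks fix the initial value.
These loops, together with the loop around $\zeta=\infty$ on $C$, generate the fundamental groups of the pieces with the disks removed.
So $f$ is single-valued on each piece. The two definitions agree on each glued circle, since they agree at one of its points.
Thus \eqref{problem} gives a CMC-1 immersion $f:\Sigma\to\H^3$.

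\subsection{Expansion of the immersion}
Along a path of bounded length which stays away from the punctures and the junction points, $A=A^0+O(\tau)$.
Gronwall's inequality then gives
\begin{equation}\label{away}
f=f^0+O(\tau).
\end{equation}

\begin{proposition}\label{prop-expansion}
Extend such a path by a bounded number of straight segments in $U_i^\pm$. At the endpoint,
\begin{align*}
X&=X^0(z)+O(\tau),& h&=h^0(z)-2\sum_j\Re\eps_j\,\log|z-p_j|+O(\tau)&&\mbox{in $U_i^-$,}\\
X&=w+O(\tau),& h&=h_i+2\sum_j\Re\eps_j\,\log|w-q_j|+O(\tau)&&\mbox{in $U_i^+$.}
\end{align*}
\end{proposition}
\noindent Proof: We treat $U_i^-$. Recall that $D={\rm diag}(1,-1)$. Choose the lift $F^0$ of $f^0$ with $F^0(0)=I_2$.
As $|z|=O(\rho+\ell)$, we have $F^0=I_2+O(\rho+\ell)$ and $s^0=(0,1)+O(\rho+\ell)$. By Proposition \ref{prop-spinor}(2),
$$(F^0)^{-1}(A-A^0)F^0=\Big(-\sum_j\frac{\eps_j}{z-p_j}D+O\Big(\tau+\frac{\tau\ell}\rho+\frac{\tau^2}{\rho^2}\Big)\Big)dz.$$
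Call this form $\omega$. Choose the lift $F$ of $f$ so that $Y=(F^0)^{-1}F$ is $I_2+O(\tau)$ where the segments begin.
Then $dY=\omega Y$. On each segment,
$$\int\frac{|dz|}\rho=O(\Lambda),\qquad\int\frac{|dz|}{\rho^2}=O(1/\tau),$$
and $\arg(z-p_j)$ varies by at most $\pi$. So $\int\|\omega\|=O(\tau\Lambda)$, and the error term of $\omega$ has integral $O(\tau)$.
Since $(\tau\Lambda)^2=o(\tau)$, we obtain
$$Y=I_2-\sum_j\eps_j\log|z-p_j|\,D+O(\tau).$$
Let $\lambda=\sum_j\Re\eps_j\log|z-p_j|$. Then $\lambda=O(\tau(1+|\log\rho|))$, so $\lambda(\rho+\ell)=O(\tau)$. Hence
$$f=F^0YY^*(F^0)^*=f^0-2\lambda D+O(\tau).$$
The formulas for $X=f_{12}/f_{22}$ and $h=1/f_{22}$ follow, because $X^0$ and $h^0-1$ are $O(\rho+\ell)$.

In $U_i^+$ the proof is the same. There $F^0=I_2+O(\rho+\ell)$ again, and the leading term of $A-A^0$ is
$+\sum_j\eps_jD\,dw/(w-q_j)$.\cqfd

\subsection{Crossing a neck}
Write $f_j^\pm=(X_j^\pm,h_j^\pm)$. By Proposition \ref{prop-expansion},
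\begin{equation}\label{eqX}
X_j^+-X_j^-=q_j-X^0(p_j)+O(\tau)=\tau\Lambda\,(y_j+o(1)).
\end{equation}
At the marked points, the logarithms in Proposition \ref{prop-expansion} equal $-\Lambda+O(1)$ for neck $j$, and
$-\Lambda/4+o(\Lambda)$ for the necks $k\sim j$. With \eqref{heights} and Lemma \ref{lem-model}, this gives
\begin{equation}\label{eqh}
h_j^+-h_j^-=\tau\Lambda\Big(\gamma_i-4\Re e_j-\sum_{k\sim j}\Re e_k+o(1)\Big).
\end{equation}

\subsection{Going around a neck}
The circle $\partial\Delta_j^-$ has length $O(\tau)$ and $s$ is bounded on it. So along this circle
$X=X^0(p_j)+O(\tau)$ and $h=1+O(\tau\Lambda)$. By Proposition \ref{prop-spinor}(3) and Lemma \ref{lem-model},
$$\phi=\phi_0+\phi_1\frac{\eps_j}{z-p_j}+O(\tau),\qquad\psi=\psi_0+\psi_1\frac{\eps_j}{z-p_j}+O(\tau\Lambda),$$
with constants
$$\phi_0=\eta(L_ix_j+I_j+o(1)),\quad\phi_1=1+o(1),\quad\psi_0=1+o(1),\quad\psi_1=\eta(I_j+o(1)).$$
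Write $\widetilde f_j=(\widetilde X_j,\widetilde h_j)$ and integrate \eqref{system} by residues. The error terms contribute
$O(\tau^2\Lambda)=o(\tau\eta)$, so
\begin{align}
\widetilde X_j-X_j^-&=4\pi\ii\big(\eps_j\phi_0\phi_1+\overline{\eps_j\psi_0\psi_1}\big)+o(\tau\eta)\nonumber\\
&=4\pi\ii\,\tau\eta\,\big(e_j(L_ix_j+I_j)+\overline{e_jI_j}+o(1)\big),\label{loopX}\\
\widetilde h_j-h_j^-&=-2\Re\big(2\pi\ii\,\eps_j(\phi_0\psi_1+\phi_1\psi_0)\big)+o(\tau)=4\pi\tau\,(\Im e_j+o(1)).\label{looph}
\end{align}

\subsection{Solution of the monodromy problem}
\begin{proposition}\label{prop-solution}
For all small $\tau$ in our sequence, \eqref{problem} has a solution in $\boK$. These solutions converge to the central values.
\end{proposition}
\noindent Proof: Divide the left sides of \eqref{eqX}, \eqref{eqh}, \eqref{looph} and \eqref{loopX} by
$\tau\Lambda$, $\tau\Lambda$, $4\pi\tau$ and $4\pi\ii\tau\eta$ respectively. This defines a continuous map $\boF_\tau$ on $\boK$,
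with six real components and six real variables for each neck. Its zeros are the solutions of \eqref{problem}.
As $\tau\to0$, it converges uniformly to the map $\boF_0$ with components
$$y_j,\qquad\gamma_i-4\Re e_j-\sum_{k\sim j}\Re e_k,\qquad\Im e_j,\qquad e_j(L_ix_j+I_j)+\overline{e_jI_j}.$$
The first three components do not involve $x$. They form an invertible affine function of $(y,e)$, because the matrix
with $4$ on the diagonal and $1$ elsewhere is positive definite. This function vanishes at $y_j=0$, $e_j=e_i^*$.

For these values of $e_j$, the last component is $e_i^*L_ix_j$ when $N_i=1$. This is an invertible linear function of $x_j$,
and the central value is $x_j=0$. At junction $3$, the last component is
$$-2e_3^*\Big(x_j-\sum_{k\sim j}\frac{e_3^*}{\Re(x_j-x_k)}\Big).$$
It vanishes at the central value by \eqref{hermite}. The imaginary part of the bracket is $\Im x_j$. The differential of its real part with respect to
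$\Re x$ is the symmetric matrix of the positive definite quadratic form
$$u\mapsto\sum_ju_j^2+\sum_{j<k}\frac{(u_j-u_k)^2}{(\xi_j-\xi_k)^2}.$$
So the center of $\boK$ is a nondegenerate zero of $\boF_0$. We take $\boK$ small enough that it is the only zero.
Then $\boF_\tau$ has Brouwer degree $\pm1$ on $\boK$ for small $\tau$, so it has a zero. Any limit of such zeros is a zero of $\boF_0$.\cqfd

\section{Embeddedness}\label{sec-embedded}
Let $f:\Sigma\to\H^3$ be the immersion given by Proposition \ref{prop-solution}. It is single-valued, so
\eqref{away} holds on compact sets avoiding the punctures and the junction points, and
Proposition \ref{prop-expansion} holds everywhere in $U_i^\pm$. In particular $f=f^0+O(\tau\Lambda)$ there.

\subsection{Geometry of the ends}
Consider the puncture at which $G=c_i$. After a fixed isometry sending $c_i$ to $\infty$, and in a suitable M\"obius coordinate,
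the puncture is $z=\infty$ and the limit of $s^0$ is $(1,\kappa/z)$. Here $\kappa=0$ for a horosphere, and $\kappa=-\frac18$ for $C$ by \eqref{zeta}.
By Proposition \ref{prop-spinor}(1), $s_2(\infty)=0$. So by the maximum principle, $(s_1,zs_2)\to(1,\kappa)$ uniformly near $\infty$.
Lemma \ref{lem-end} in the appendix gives a neighborhood of the puncture, independent of $\tau$, on which $f$ is injective and
$|X|\geq|z|/2$.

Hence $f$ is proper, so complete, and its ends have limit points $c_1,\dots,c_n$.
It also follows that on each piece, $f$ converges uniformly to the limit of $f^0$ as a map into the closed ball.

\subsection{Geometry of the necks}\label{sec-necks}
Use $u=(z-p_j)/\eps_j$ as a coordinate across neck $j$, so that $w-q_j=-\eps_j/u$ on the upper side.
By Proposition \ref{prop-spinor}(2) and \eqref{matching}, the spinor, written in the coordinate $z$, converges to $(1/u,1)$
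for $u$ in compact subsets of $\C^*$. Also $(X,h)\to(0,1)$. By \eqref{system}, the map $(X,h)/\tau$ converges smoothly,
up to translation, to
$$u\mapsto-e_i^*\,\big(u^{-1}+\bar u,\ 2\log|u|\big).$$
This is an embedded catenoid. So for any fixed $M$ and small $\tau$, $f$ is injective on the annulus $M^{-1}\leq|u|\leq M$.

\subsection{Injectivity}
Suppose that for infinitely many $\tau$ there are distinct points of $\Sigma$ with the same image.
Passing to a subsequence, each of the two points stays in one piece and converges in the sphere of that piece.
The two limits have the same image in the closed ball under the limit parametrizations.
If this image is some $c_i$, both limits are the same puncture. This is impossible, since $f$ is injective near the punctures.
Three cases remain.

\medskip\noindent
\emph{The points are in the same piece.} The limit piece is embedded, so the two limits coincide.
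Away from the junction points, $f$ converges smoothly to an immersion, so the common limit is a junction point.
Say that the points are $z,z'\in U_i^-$; the case of $U_i^+$ is the same.
Since $X=X^0+O(\tau)$, we have $|z-z'|=O(\tau)$. If $\rho(z)/\tau\to\infty$, then $(\phi,\psi)\to(0,1)$ on the segment $[z,z']$.
There $dX=-d\bar z+o(1)|dz|$, so $X(z)\neq X(z')$. Otherwise, along a subsequence, both points are within $O(\tau)$ of the same $p_j$,
which contradicts Section \ref{sec-necks}.

\medskip\noindent
\emph{The points are in different pieces, and the image does not tend to the limit of any $o_i$.}
Then \eqref{away} applies at both points, so the two pieces are at distance $O(\tau)$. This contradicts \eqref{distance}.

\medskip\noindent
\emph{The points are in different pieces, and the image tends to the limit of $o_i$.}
Only two limit pieces contain this point, so our points are $z\in U_i^-$ and $w\in U_i^+$.
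Equality of the horizontal coordinates gives $w=X^0(z)+O(\tau)$. Moreover $q_k=X^0(p_k)+O(\tau)$, by \eqref{problem} and \eqref{eqX}.
Hence $|w-q_k|\asymp|z-p_k|$ for each neck $k$ of the junction. By Proposition \ref{prop-expansion}, equality of the heights then gives
\begin{equation}\label{gap}
h_i-h^0(z)+4\sum_k\Re\eps_k\,\log|z-p_k|=O(\tau).
\end{equation}
Let $p_j$ be the center nearest to $z$. As $f_j^+=f_j^-$, equation \eqref{gap} also holds with the marked point $z_j$ in place of $z$.
Subtract the two equations. For $k\sim j$ we have $|z-p_k|\geq\frac12|p_j-p_k|$ and $|z_j-p_k|\asymp|p_j-p_k|$.
Also $h^0(z_j)=1+O(\tau)$ by Lemma \ref{lem-model}. We obtain
\begin{equation}\label{key}
4\Re\eps_j\,\log\frac{|z-p_j|}{|\eps_j|}\leq h^0(z)-1+O(\tau).
\end{equation}
By \eqref{heights}, the right side is at most $O(a^2)=O(\tau\Lambda^{1/2})$. So $|z-p_j|\leq\tau\exp(O(\Lambda^{1/2}))\leq\sqrt\tau$.
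Lemma \ref{lem-model} now shows that the right side of \eqref{key} is $O(\tau)$. Therefore $|z-p_j|$ and $|w-q_j|$ are $O(\tau)$,
which again contradicts Section \ref{sec-necks}.

\medskip
So for small $\tau$, $f$ is a proper injective immersion, that is, a proper embedding. Its image has genus $g$ and $n$ ends, with limit points
$c_1,\dots,c_n$. By \cite{CHR}, a properly embedded CMC-1 surface of finite topology other than a horosphere has finite total curvature, and
each of its ends is asymptotic to an end of a catenoid cousin. Theorem \ref{main} is proved.\cqfd

\appendix
\section{Uniformly embedded ends}
\begin{lemma}\label{lem-end}
Let $0<\mu\leq1$ and $\kappa=(\mu^2-1)/4$. Consider a sequence of single-valued solutions $(X,h)$ of \eqref{system} on $\{|z|\geq R_0\}$,
with spinors $s$ such that $(s_1,zs_2)\to(1,\kappa)$ uniformly. Assume that the solutions converge on compact sets to a solution $f_*$ for the spinor $(1,\kappa/z)$.
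Then there is $R$ such that, for all but finitely many terms of the sequence, $X$ is injective and $|X|\geq|z|/2$ on $\{|z|\geq R\}$.
\end{lemma}
\noindent Proof: Let $\nu=(1+\mu)/2$, so that $\kappa=\nu(\nu-1)$. Put $Y=X/z$, $Z=h/|z|$ and $b=zs_2$.
Along a ray, with the dot denoting the derivative with respect to $\log|z|$, equation \eqref{system} becomes
$$\dot Y=(s_1-bY)^2-Y-\bar b^2Z^2,\qquad\dot Z=-Z\big(1+2\Re(b(s_1-bY))\big).$$
When $(s_1,b)=(1,\kappa)$, the point $(\nu^{-2},0)$ is an equilibrium, and the linearization there is $-\mu$ times the identity.
So for small $\delta>0$, the vector field points strictly inward on the boundary of the ball $V$ of radius $\delta$ around this point.
This remains true when $(s_1,b)$ is close to $(1,\kappa)$.

For the spinor $(1,\kappa/z)$, the system $dF=AF$ has the independent column solutions $(z^\beta,\beta^2z^{\beta-1})$ with
$\beta=\nu$ and $\beta=1-\nu$. The first one dominates at infinity. So $f_*$ satisfies $X/z\to\nu^{-2}$ and $h\asymp|z|^{1-\mu}$.
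Choose $R$ such that, for $f_*$, the point $(Y,Z)$ is interior to $V$ on $|z|=R$. The same holds for all late terms of the sequence, and for them
$(Y,Z)$ stays in $V$ on $|z|\geq R$.

Taking $\delta<\frac12$ gives $|X|\geq|z|/2$. Moreover $\phi=\nu^{-1}+O(\delta)$ and $\psi=O(\delta)$, so
$dX=\nu^{-2}dz+O(\delta)|dz|$. Any two points $z,z'$ of $\{|z|\geq R\}$ are joined in that set by a path of length at most $2|z-z'|$.
Hence $X$ is injective if $\delta$ is small.\cqfd

\end{document}
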